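\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{Geometric amenability by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Tessera and Tointon's characterisation of the amenable unimodular groups, among compactly generated totally disconnected locally compact groups, by their proper actions on graphs. This includes the Soardi--Woess--Salvatori theorem and its extension to Lipschitz actions. Each direction is a single count of cosets, carried out in the given graph. The proof needs no reduction to transitive graphs, no quasi-isometries, no quotient groups and no invariant means.
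\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Soardi \& Woess \cite[Corollary 1]{SW} discovered that amenability of a vertex-transitive graph amounts to two properties of its automorphism group, namely amenability and unimodularity, and Salvatori \cite[Theorem 1]{Sal} showed that the same is true when there are finitely many orbits. These arguments arose in the study of random walks. Another proof is due to Benjamini, Lyons, Peres and Schramm \cite[Remarks 3.11 \& 6.3]{BLPS}; see also \cite[Proposition 8.14]{LP}. More recently, Tessera \& Tointon \cite{TT} gave a geometric proof, and found that one direction survives for actions with infinitely many orbits, provided that they are Lipschitz. The aim of this note is to prove their main theorem by a shorter and more elementary argument.

Our definitions are those of \cite{TT}. Graphs are nonempty and locally finite, but need not be connected unless we say so. We write $d$ for the graph metric, which is infinite between different components. For a set $F$ of vertices, $[F]_r$ denotes the set of vertices at distance at most $r$ from $F$, and $\partial F=[F]_1\setminus F$. A graph is \emph{amenable} if $\inf|\partial F|/|F|=0$, where $F$ ranges over the nonempty finite sets of vertices.

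Throughout, $G$ is a Hausdorff locally compact group. Its actions on graphs are by automorphisms and are continuous, which means that the stabiliser $G_z$ of each vertex $z$ is open. An action is \emph{proper} if each $G_z$ is also compact, and \emph{quasitransitive} if it has finitely many orbits of vertices. It is \emph{$C$-Lipschitz} if $G$ has a compact symmetric generating set $S$ such that every orbit contains a vertex $z$ satisfying
\begin{equation}\label{eq:lip}
d(z,s\cdot z)\le C\qquad\text{for all }s\in S.
\end{equation}
Equivalently, $g\mapsto g\cdot z$ is $C$-Lipschitz for the word metric of $S$. We may and do assume that $1\in S$. An action is \emph{Lipschitz} if it is $C$-Lipschitz for some $C\in\N$.

Fix a left Haar measure $\mu$ on $G$, and let $\Delta$ be the modular homomorphism, so that $\mu(Ag)=\Delta(g)\mu(A)$. If $G$ is \emph{unimodular}, that is if $\Delta\equiv1$, then $\mu(A^{-1})=\mu(A)$ for all Borel sets $A$ \cite[\S15]{HR}. We call $G$ \emph{amenable} if, given a compact set $K\subseteq G$ and $\eps>0$, one can always find a compact set $U$ of positive measure with $\mu(KU)\le(1+\eps)\mu(U)$. (This agrees with the definition by invariant means \cite{EG}, a fact we shall not use.) We call $G$ \emph{geometrically amenable} if the same holds with $UK$ in place of $KU$. The two notions are linked by an observation of Tessera \cite[\S11]{Tes}; see also \cite[Proposition 4.F.5]{CH}.

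\begin{lemma}\label{lem:unimod}
The group $G$ is amenable and unimodular precisely when it is geometrically amenable.
\end{lemma}
\begin{proof}
If $G$ is geometrically amenable then taking $K=\{g\}$ shows that $\Delta(g)\le1$ for every $g$, so the homomorphism $\Delta$ is trivial. If $G$ is unimodular then $\mu(UK)/\mu(U)=\mu(K^{-1}U^{-1})/\mu(U^{-1})$, so the two kinds of amenability agree.
\end{proof}

Here is the theorem we shall prove.

\begin{theorem}[{Tessera--Tointon \cite[Theorem 1.2]{TT}}]\label{thm:main}
For a compactly generated, totally disconnected, locally compact group $G$, each of the following conditions implies all the others:
\begin{enumerate}
\item $G$ is both amenable and unimodular;
\item $G$ is geometrically amenable;
\item $G$ has a proper Lipschitz action on some amenable graph of bounded degree;
\item $G$ has a proper quasitransitive action on some connected amenable graph;
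\item $G$ has a proper transitive action on some connected amenable graph;
\item all graphs on which $G$ acts properly and quasitransitively are amenable.
\end{enumerate}
\end{theorem}

Lemma \ref{lem:unimod} gives (1) $\iff$ (2), and we close the cycle
\[
(2)\implies(6)\implies(5)\implies(4)\implies(3)\implies(2).
\]
The three middle implications are routine. For (6) $\implies$ (5) we recall Abels's construction \cite{Ab}. By van Dantzig's theorem \cite[Theorem 7.7]{HR}, $G$ has a compact open subgroup $H$. Take a compact symmetric generating set $S$, and join distinct cosets $gH$ and $g'H$ when $g^{-1}g'\in HSH$. The resulting graph is locally finite because $HSH$ is compact, and connected because $S$ generates. Since $G$ acts on it properly and transitively, (6) makes it amenable. The implication (5) $\implies$ (4) is immediate. In the situation of (4) the degrees are bounded, and if $Z$ is a finite set of orbit representatives then $S\cdot Z$ is finite, being compact and discrete. Connectedness therefore supplies a constant $C$ for \eqref{eq:lip}, giving (3).

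The substance of the theorem lies in (2) $\implies$ (6) and (3) $\implies$ (2). The first of these is Proposition \ref{prop:push} below, which is also one half of the Soardi--Woess--Salvatori theorem in the following form (compare \cite[Theorem 1.3]{TT}).

\begin{theorem}\label{thm:sws}
A connected graph carrying a proper quasitransitive action of a locally compact group $G$ is amenable if and only if $G$ is amenable and unimodular.
\end{theorem}

The second is contained in the next result (compare \cite[Theorem 1.4]{TT}).

\begin{theorem}\label{thm:lip}
If a compactly generated locally compact group has a proper Lipschitz action on an amenable graph of bounded degree, then it is geometrically amenable.
\end{theorem}

We prove Theorem \ref{thm:sws} in Section \ref{sec:sws}, and Theorem \ref{thm:lip} in Section \ref{sec:lip}, at which point the proof of Theorem \ref{thm:main} is complete. Section \ref{sec:unbounded} is a supplement on graphs of unbounded degree, on which none of these theorems depends.

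\begin{remark}
Connectedness is left implicit in the statement of \cite[Theorem 1.2]{TT}. It is needed in (4) and (5), since the edgeless graph on $G/H$ is always amenable. The argument above shows that (3) and (6) may be read either with or without it.
\end{remark}

\subsection*{Earlier proofs}
The closest argument to ours, and the shortest previous one that we know, is that of \cite{TT}. We take from it the use of geometric amenability, the coset count \eqref{eq:count}, the passage between $G$ and the graph along orbit maps, and the idea of selecting an orbit by the pigeonhole principle. The difference is that \cite{TT} first reduces each problem to a transitive graph, and we do not.

To prove Theorem \ref{thm:sws}, Tessera and Tointon build a new graph on one orbit and divide $G$ by a compact normal subgroup. They then appeal to the quasi-isometry invariance of amenability of graphs, and to the invariance of amenability and unimodularity under such quotients \cite[\S2]{TT}. (Comparisons between a group and a coarsely equivalent discrete space also appear in \cite{Tes}, \cite[\S4.F]{CH} and \cite{Salmi}.) We instead apply one F\o lner set of $G$ to all the orbit representatives at once. Translating a fundamental domain by a F\o lner set is a classical device for discrete groups, as in \cite{Br}. The point here is that the stabilisers, although they may have different measures, cancel separately in each orbit.

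To prove Theorem \ref{thm:lip}, they add and delete edges until the graph is a disjoint union of transitive graphs, and obtain sets that are almost invariant under each generator \cite[\S4]{TT}. To get from there to arbitrary compact sets they construct an invariant mean and invoke the theorem of Emerson and Greenleaf \cite[\S3]{TT}. We choose the compact set first, and apply the pigeonhole principle to a neighbourhood $[F]_r$ wide enough to accommodate it. This gives the required inequality at once, and the same argument provides the other half of Theorem \ref{thm:sws}.

\section{The Soardi--Woess--Salvatori theorem}\label{sec:sws}

Theorem \ref{thm:sws} comes from two propositions, one for each direction. Neither requires $G$ to be compactly generated or the graph to be connected.

\begin{prop}\label{prop:push}
If a geometrically amenable group $G$ acts properly and quasitransitively on a graph $\Gamma$, then $\Gamma$ is amenable.
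\end{prop}

\begin{prop}\label{prop:pull}
Let $G$ act properly on an amenable graph $\Gamma$ of bounded degree. Assume that for each compact set $K\subseteq G$ there exists $r\in\N$ such that every orbit contains a vertex $z$ with
\begin{equation}\label{eq:disp}
d(z,k\cdot z)\le r\qquad\text{for all }k\in K.
\end{equation}
Then $G$ is geometrically amenable.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:sws}]
Let $Z$ be a finite set of orbit representatives. The graph has bounded degree, and for compact $K$ the set $K\cdot Z$ is finite, so by connectedness a single $r$ satisfies \eqref{eq:disp} for all $z\in Z$. Thus both propositions apply, and Lemma \ref{lem:unimod} finishes the proof.
\end{proof}

Both propositions rest on one formula. If $G$ acts properly, $z$ is a vertex and $A\subseteq G$ is compact, then $A\cdot z$ is finite, and $AG_z$ consists of one left coset of $G_z$ for each vertex of $A\cdot z$. Hence
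\begin{equation}\label{eq:count}
\mu(A)\le\mu(AG_z)=|A\cdot z|\,\mu(G_z),
\end{equation}
where $0<\mu(G_z)<\infty$ because $G_z$ is compact and open.

\begin{proof}[Proof of Proposition \ref{prop:push}]
Let $Z$ contain exactly one vertex from each orbit. Since $[Z]_1$ is finite, there is a finite set $T\subseteq G$ with $[Z]_1\subseteq T\cdot Z$. The set $K=\bigcup_{z\in Z}TG_z$ is compact, so given $\eps>0$ we may choose a compact set $U$ of positive measure with $\mu(UK)\le(1+\eps)\mu(U)$. For each $z\in Z$, two applications of \eqref{eq:count} give
\[
|UT\cdot z|\,\mu(G_z)=\mu(UTG_z)\le\mu(UK)\le(1+\eps)\mu(U)\le(1+\eps)|U\cdot z|\,\mu(G_z),
\]
and so $|UT\cdot z|\le(1+\eps)|U\cdot z|$. Put $F=U\cdot Z$. This nonempty finite set is the disjoint union of the sets $U\cdot z$, and $[F]_1=U\cdot[Z]_1\subseteq UT\cdot Z$. Summing over $z\in Z$ therefore yields $|[F]_1|\le(1+\eps)|F|$, that is, $|\partial F|\le\eps|F|$.
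\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pull}]
Fix a compact set $K$ and $\eps>0$, and take $r$ as in the hypothesis. Every vertex of $[F]_r\setminus F$ is within distance $r$ of $\partial F$, so $|[F]_r\setminus F|\le(D+1)^r|\partial F|$, where $D$ is the maximum degree. By amenability there is thus a nonempty finite set $F$ with $|[F]_r|\le(1+\eps)|F|$.

As the orbits partition the vertices, some orbit $O$ meeting $F$ satisfies
\[
|[F]_r\cap O|\le(1+\eps)|F\cap O|.
\]
Choose $z\in O$ satisfying \eqref{eq:disp}, and let $U=\{g\in G:g\cdot z\in F\}$. This is a union of $|F\cap O|$ left cosets of $G_z$, so it is compact, open and nonempty. For $u\in U$ and $k\in K$ we have $d(u\cdot z,uk\cdot z)=d(z,k\cdot z)\le r$, whence $UK\cdot z\subseteq[F]_r\cap O$. By \eqref{eq:count},
\[
\mu(UK)\le|[F]_r\cap O|\,\mu(G_z)\le(1+\eps)|F\cap O|\,\mu(G_z)=(1+\eps)\mu(U).\qedhere
\]
\end{proof}

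\section{Lipschitz actions}\label{sec:lip}

For Theorem \ref{thm:lip} we need only check that Proposition \ref{prop:pull} applies.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $S$ and $C$ be as in \eqref{eq:lip}, and let $K\subseteq G$ be compact. The compact sets $S^m$ cover $G$, so by Baire's theorem one of them has nonempty interior. Finitely many translates of it cover $K$, and hence $K\subseteq S^n$ for some $n$. By the triangle inequality, any vertex satisfying \eqref{eq:lip} then satisfies \eqref{eq:disp} with $r=Cn$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Graphs of unbounded degree}\label{sec:unbounded}

The longer argument of \cite{TT} also yields a variant of Theorem \ref{thm:lip} with no bound on the degrees. This is not part of Theorem \ref{thm:main}, but we show that it too can be obtained without invariant means. The one extra ingredient is the familiar trick of rounding an almost invariant set to an invariant one by majority vote.

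\begin{prop}[{\cite[Proposition 4.1]{TT}}]
Let $r\in\N$, and let $G$ have a proper $r$-Lipschitz action on a graph in which $\inf|[F]_r|/|F|=1$, the infimum being over nonempty finite sets $F$. Then $G$ is geometrically amenable.
\end{prop}

\begin{proof}
Let $S\ni1$ be as in \eqref{eq:lip}. The second paragraph of the proof of Proposition \ref{prop:pull} makes no use of the degree bound. With $K=S$ it provides, for each $\delta>0$, a nonempty compact open set $U$ with $\mu(US\setminus U)\le\delta\mu(U)$. In particular $\Delta\le1$ on the symmetric generating set $S$, so $G$ is unimodular. It follows that $\mu(Ugh\setminus U)\le\mu(Ug\setminus U)+\mu(Uh\setminus U)$ for all $g,h\in G$, and hence that
\begin{equation}\label{eq:almost}
\mu(Ug\setminus U)\le n\delta\mu(U)\qquad\text{for all }n\in\N\text{ and }g\in S^n.
\end{equation}

Now let $K$ be any compact set. Let $H$ be a vertex stabiliser, normalise $\mu(H)=1$, and choose a finite set $T$ with $K\subseteq HT$. As in Section \ref{sec:lip}, we may fix $n$, independent of $\delta$, with $H\cup T\subseteq S^n$. For each left coset $c$ of $H$ put $p_c=\mu(U\cap c)$, and let $V$ be the union of the finitely many cosets with $p_c>\frac12$. For $x\in c$, the set of $h\in H$ with $x\in Uh$ has measure $p_c$. Fubini's theorem and \eqref{eq:almost} therefore give
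\[
\mu(U\vartriangle V)=\sum_c\min(p_c,1-p_c)\le2\sum_cp_c(1-p_c)=2\int_H\mu(Uh\setminus U)\,d\mu(h)\le2n\delta\mu(U).
\]
Thus $\mu(V)\ge(1-2n\delta)\mu(U)$, and for $t\in T$ we have
\[
\mu(Vt\setminus V)\le\mu(U\vartriangle V)+\mu(Ut\setminus U)\le3n\delta\mu(U).
\]
Since $VK\subseteq VHT=VT$, we conclude for $\delta<1/(2n)$ that
\[
\frac{\mu(VK)}{\mu(V)}\le1+\frac{3n|T|\delta}{1-2n\delta},
\]
and the right-hand side tends to $1$ as $\delta\to0$.
\end{proof}

\end{document}
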